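# Generation and storing of GHZ states of any size in the dynamical Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

This work proves that raising an optical lattice filled with two-component bosons prepares a Greenberger-Horne-Zeilinger (GHZ) state of any number $N$ of atoms, in any spatial dimension. For every $\varepsilon>0$, a single linear ramp of duration polynomial in $N$ and $1/\varepsilon$ brings the many-body correlator within $\varepsilon$ of its maximum $1/4$. The inter-species interaction has to be tuned polynomially close to the intra-species one. A fixed ratio of the two suffices if global pulses are allowed. The protocol was previously supported by few-atom simulations and approximate theories.

The proof rests on new spectral bounds for the Bose-Hubbard model on a torus of side $L$ with $M$ sites. They hold at every filling and every repulsion, including the superfluid-Mott transition. Each state of non-zero quasi-momentum has excitation energy at least $4J\sin^2(\pi/L)$, which is sharp. The full gap is at least $J/(5L^2N^3\ln 5M)$. A polynomial bound for spin excitations at unit filling is also obtained.

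## 1. Motivation and relation to other work

The aim of this work is to turn a numerical observation about six atoms into a theorem about any number of them. A gas of two-level bosons is placed in a spin-coherent state, and collisions entangle it by one-axis twisting [6]. Meanwhile the lattice is raised, so that the correlations end up stored in a Mott insulator.

Kajtoch, Witkowska and Sinatra proposed this scheme for spin squeezing [2]. Their analysis assumed adiabaticity and used the Gutzwiller approximation. They also studied adiabaticity on the superfluid side within Bogoliubov theory [3]. Płodzień et al. found by few-atom simulations that the scheme can store a GHZ state [4].

The starting point here is the thesis of Kościelski [1]. It reports a correlator equal to $0.232$ for six atoms on a ring, and it expects the same behaviour for any number of atoms. The twisting picture has also been tested numerically for eight atoms in the superfluid phase [5]. Later schemes, some of them much faster, use spin chains, power-law interactions or all-to-all interactions [7]. They do not address the passage through the Mott transition.

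The obstacle to a proof is the energy gap, since an exponentially small gap could make the ramp exponentially long. Bosonic excitation spectra are known rigorously in weak-coupling limits [8]. Recent Lee-Yang methods give gaps at arbitrary coupling [9], but those bounds are proportional to an external field. For bosons that field would change the number of atoms, and it is absent from the protocol. The gap obtained in [10] for the Bose-Hubbard model concerns a thermal sampler. To the author's knowledge, no inverse-polynomial bound on the gap of the Hamiltonian across the transition was available.

Theorems 1–3 supply such bounds. Theorem 4 derives one-axis twisting with a controlled error along the whole ramp. Theorem 5, the main result, establishes the protocol for all sizes.

## 2. Description of the problem

### 2.1 The Bose-Hubbard model

The lattice is the torus $\Lambda=\mathbb Z_L^d$ with $L\ge3$ and $M=L^d$ sites. It holds $N$ atoms in internal states $A$ and $B$, with annihilation operators $a_i$ and $b_i$. The recoil energy and $\hbar$ are set to one. With $U_{AA}=U_{BB}=U\ge0$ and $U_{AB}=(1-\delta)U$, the Hamiltonian is

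$$\mathcal H_{BH}=H-\delta\,U\,W,\qquad H=-JK+UD,\qquad J>0, \tag{1}$$

$$K=\sum_{i}\sum_{j\sim i}(a_i^\dagger a_j+b_i^\dagger b_j),\qquad D=\frac12\sum_i n_i(n_i-1),\qquad W=\sum_i n_i^An_i^B .$$

Here $n_i=n_i^A+n_i^B$, and $j\sim i$ denotes nearest neighbours. The case simulated in [1] is $d=1$, $N=M=6$, $\delta=0.05$.

### 2.2 The notation

States are written either in the Fock basis or as functions of the positions $x\in\Lambda^N$. In the latter form $K$ is the adjacency matrix of single-atom hops, so $\|K\|=2dN$, and $D(x)$ counts pairs of atoms sharing a site. The operator $H$ does not act on the internal states. It is also defined on functions without permutation symmetry.

By the Perron-Frobenius theorem, $H$ has a unique normalised spatial ground state $\psi>0$, of energy $E_0$. This state is invariant under permutations and lattice symmetries. For a scalar or vector-valued function $f$ put $\|f\|_\psi:=\|f\psi\|$. The eigenvalue equation gives

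$$\mathcal E(f):=\langle f\psi|H-E_0|f\psi\rangle=J\sum_{\{x,y\}}\psi(x)\psi(y)\,|f(x)-f(y)|^2, \tag{2}$$

where the sum runs over pairs of configurations related by one hop.

For such a pair, $J\psi(y)\le(UD(x)-E_0)\psi(x)$ and $E_0\ge-2dNJ$. If $N=M$, then $2d\le N$, and therefore

$$\psi(y)\le N^2u\,\psi(x),\qquad u:=1+U/J. \tag{3}$$

The gap of $H$ for $N$ bosons of one species is denoted by $\gamma$. The gap for a single atom is

$$\gamma_1:=4J\sin^2(\pi/L)\ge16J/L^2 .$$

### 2.3 Entanglement

For $N=M$ define the phase-states $|\varphi\rangle_{\rm MI}:=2^{-N/2}\prod_j(a_j^\dagger+e^{i\varphi}b_j^\dagger)|0\rangle$ and the target state

$$|{\rm GHZ}\rangle:=\frac{|\varphi\rangle_{\rm MI}+i|\varphi+\pi\rangle_{\rm MI}}{\sqrt2},\qquad\varphi=\frac{N\pi}2 .$$

The correlator of [1] is

$$|\mathcal C|^2=\Big|\Big\langle\bigotimes_j\vec e\cdot\vec S^{(j)}\Big\rangle\Big|^2,$$

where $\vec S^{(j)}$ is the spin of site $j$. This work takes $\vec e=(0,1,i)$ for even $N$ and $\vec e=(1,0,i)$ for odd $N$. Separable states obey $|\mathcal C|^2\le4^{-N}$ [1].

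Each factor vanishes on an empty site. On a singly occupied site it is a ladder operator along the axis of the two phase-states. For a pure state $\Psi$ it follows that

$$|\mathcal C|=|\langle\Psi|\varphi\rangle_{\rm MI}|\;|\langle\Psi|\varphi+\pi\rangle_{\rm MI}|\le\tfrac12 . \tag{4}$$

### 2.4 The protocol

The $N=M$ atoms start in the ground state, all in the internal state $A$. A $\pi/2$-pulse gives $\Psi(0)=\psi\otimes|+\rangle^{\otimes N}$, where $|+\rangle=(|A\rangle+|B\rangle)/\sqrt2$. The parameters then follow $J(s)$ and $U(s)$, with $s=t/\tau\in[0,1]$, while $\delta$ stays constant.

Any twice continuously differentiable ramp with $J,U>0$ is allowed. Let $\Gamma\ge2$ be a number such that

$$\Gamma^{-1}\le J,\,U\le\Gamma,\qquad |J'|,\,|U'|,\,|J''|,\,|U''|\le\Gamma ,$$

where primes denote derivatives with respect to $s$.

## 3. Methods

### 3.1 Strategy

The argument has four steps, one per appendix.

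1. A reflection of the lattice reveals a sign rule for the ground state and for the lowest odd state. Together with the continuity equation, it bounds all excitations that break a lattice symmetry.
2. Symmetric excitations are bounded first for an auxiliary dynamics in which atoms jump between arbitrary sites. Step 1 allows these jumps to be compared with the true imaginary-time evolution.
3. A very soft spin excitation would produce two groups of atoms that avoid each other at almost no energy cost. Translating one group relative to the other then contradicts step 2.
4. An adiabatic estimate that keeps track of the phases gives the final state.

### 3.2 Mathematical tools

Several ingredients adapt known ideas.

- Sum and difference variables come from correlation inequalities [11], and the sign rule is of the Marshall-Lieb-Mattis type [12]. Using the continuity equation for excitation energies goes back to Feynman [13].
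- The pairing representation in Appendix B is a bosonic analogue of loop representations of spin models [14].
- Lemma 2(a) follows the monomer estimate of Kenyon, Randall and Sinclair [15]. Lemma 2(b) uses the cycle-unwinding paths of Jerrum and Sinclair [16].
- The form of the ground states in Theorem 3 is known [17].
- Appendix D uses the standard corrector method of adiabatic theory [18].

## 4. Results

### 4.1 Energy gap along the ramp

A one-component state is called *lattice-symmetric* if it is invariant under every reflection $i_\alpha\mapsto c-i_\alpha$, $c\in\mathbb Z$, of one coordinate. These reflections generate all translations.

**Theorem 1.** *For every $N\ge1$ and $U\ge0$, a one-component eigenstate of $H$ that is not lattice-symmetric has energy at least $E_0+\gamma_1$.*

Equality is attained at $U=0$.

**Theorem 2.** *For every $N\ge1$ and $U\ge0$,*

$$\gamma\ge\frac{\gamma_1}{80N^3\ln5M}\ge\frac{J}{5L^2N^3\ln 5M}.$$

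**Theorem 3.** *Let $N=M$. The two-component ground states of $H$ are $\psi\otimes\xi$, with $\xi$ a permutation-symmetric spin state. All other eigenvalues exceed $E_0$ by at least $\gamma/(16u^2N^{11})$.*

The proofs are given in Appendices A, B and C. Since $u\le2\Gamma^2$, the two-component gap along the whole ramp is at least

$$\Delta:=\big(320\,\Gamma^5L^2N^{14}\ln5N\big)^{-1}. \tag{5}$$

### 4.2 Internal structure of the state

Let $\psi_s$ be the instantaneous ground state. Let $q(s):=\langle\psi_s|D|\psi_s\rangle/\binom N2$ be the probability that two given atoms share a site. Define the twisting angle

$$\theta(s):=\tau\delta\int_0^sU(s')q(s')\,ds' .$$

**Theorem 4.** *Let $N=M$, and let $\tau$ and $\delta$ satisfy $\theta(1)=\pi/2$. For every $s\in[0,1]$, up to a global phase,*

$$\Big\|\Psi(s\tau)-\psi_s\otimes e^{i\theta(s)N_AN_B}|+\rangle^{\otimes N}\Big\|\le\frac{\tau_0}{\tau},\qquad\tau_0:=\frac{C\,\Gamma^2N^4}{\Delta^3},$$

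*where $C$ is a universal constant.*

The proof is given in Appendix D. Because $N_AN_B=N^2/4-S_z^2$, the spin undergoes one-axis twisting at the rate $(U-U_{AB})q$. In an ideal condensate $q=1/M$, which is the rate of the zero-momentum approximation [1,4,5]. Theorem 4 makes no assumption about the condensate fraction.

### 4.3 Reaching the maximal value of the correlator

**Theorem 5.** *Let $N=M=L^d$ and $0<\varepsilon\le1/2$. Suppose that*

$$\frac{J(1)}{U(1)}\le\frac{\varepsilon}{6dN},\qquad\tau\ge\frac{2\tau_0}{\varepsilon},\qquad\delta=\frac{\pi}{2\tau\int_0^1Uq\,ds}.$$

*Then $\|\Psi(\tau)-|{\rm GHZ}\rangle\|\le\varepsilon$ up to a global phase, and $|\mathcal C|^2\ge\frac14-\varepsilon$.*

*Proof.* Let $\psi_{\rm MI}$ be the spatial state with one atom per site. Its mean energy is zero, so $E_0\le0$. Let $\psi^\perp$ be the part of $\psi_1$ supported on $D\ge1$. The scalar product of the eigenvalue equation with $\psi^\perp$ gives $U\|\psi^\perp\|^2\le2dNJ\|\psi^\perp\|$. Hence

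$$\|\psi_1-\psi_{\rm MI}\|\le\sqrt2\,\|\psi^\perp\|\le2\sqrt2\,dN\,\frac{J(1)}{U(1)}\le\frac\varepsilon2 .$$

Checking even and odd $N_B$ separately shows that

$$e^{i\frac\pi2N_AN_B}=e^{i\frac\pi2NN_B}\,\frac{e^{-i\pi/4}}{\sqrt2}\big(1+i(-1)^{N_B}\big).$$

Thus $\psi_{\rm MI}\otimes e^{i\frac\pi2N_AN_B}|+\rangle^{\otimes N}=e^{-i\pi/4}|{\rm GHZ}\rangle$, and Theorem 4 gives the first claim.

The two overlaps in (4) are at least $1/\sqrt2-\varepsilon_\pm$, with $\varepsilon_\pm\ge0$ and $\varepsilon_+^2+\varepsilon_-^2\le\varepsilon^2$. Their product is at least $\frac12-\varepsilon$, which gives the second claim. ∎

For $\varepsilon<1/8$ the correlator exceeds $1/8$, the threshold used in [5] for Bell correlations involving all $N$ atoms.

### 4.4 Tuning the trap

**Linear ramp.** Fix $d$, the scattering length and the initial depth, and raise the depth $V_0$ linearly. Take the usual expressions

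$$J=\frac4{\sqrt\pi}V_0^{3/4}e^{-2\sqrt{V_0}},\qquad U\propto V_0^{d/4}.$$

The first condition of Theorem 5 is then met at a final depth $O(\ln^2(N/\varepsilon))$, with $\Gamma=O(N/\varepsilon)$. Both $\tau$ and $1/\delta$ can therefore be chosen polynomial in $N$ and $1/\varepsilon$.

**Storing.** Both $D$ and $W$ annihilate $|{\rm GHZ}\rangle$. Any later evolution increases the error by at most $2dN\int J(t)\,dt$, however quickly the lattice is raised further. At a constant storage depth, the guaranteed storage time grows exponentially in $\sqrt{V_0}$.

**Fixed interaction ratio.** Suppose that $\delta\in(0,1)$ cannot be tuned, but instantaneous global $\pi/2$-pulses are available. The method of coherent averaging [19] then applies. The pulses turn $W=W_z$ into $W_x$ or $W_y$, where

$$W_\alpha=\sum_j\big[n_j^2/4-(S_\alpha^{(j)})^2\big].$$

A site carries spin $n_j/2$, so $W_x+W_y+W_z=D$.

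Spend fractions $\frac{1-\zeta}3,\frac{1-\zeta}3,\frac{1+2\zeta}3$ of each short cycle on the three operators. The averaged Hamiltonian has the form (1), with

$$\tilde U=\big[1-\tfrac13\delta(1-\zeta)\big]U,\qquad\tilde\delta\,\tilde U=\zeta\,\delta\,U .$$

The parameter $\zeta$ makes $\tilde\delta$ as small as required. The initial state must now be the ground state for the ratio $\tilde U(0)/J(0)$, which is that of a somewhat shallower lattice. With $n$ cycles, the first-order product formula adds an error $O((\tau\Gamma N^2)^2/n)$. Polynomially many pulses thus extend Theorem 5 to the ratio $U_{AB}/U=0.95$ of [1].

## 5. Summary and conclusion

The ramp protocol produces the GHZ state for every system size and in every dimension, to any accuracy and with polynomial resources. The underlying reason is that the gap of the homogeneous Bose-Hubbard model closes at most polynomially, at any repulsion.

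The result has three limitations.

- The sufficient time scale $\tau_0=O(\Gamma^{17}N^{46}L^6\ln^3N)$ establishes polynomial scaling, but it is far too large to guide an experiment. Only Theorem 1 is claimed to be sharp.
- Nothing is asserted about large systems at fixed $\delta$ without additional pulses.
- As in [1], the lattice is homogeneous and there are no losses.

A natural open question is whether $\gamma\ge\gamma_1$ always holds.

## Appendix A. Proof of Theorem 1

For $U=0$ the claim follows from the free spectrum, so let $U>0$. If an eigenstate is not invariant under a reflection $R$, applying $1-R$ gives an odd eigenstate of the same energy. It is therefore enough to bound the lowest odd energy for $R:i_1\mapsto c-i_1$.

**The sign rule.** For each site $i$ in the half $c/2<i_1<(c+L)/2$, introduce

$$c_i=\frac{a_i+a_{Ri}}{\sqrt2},\qquad s_i=\frac{a_i-a_{Ri}}{\sqrt2}.$$

For sites fixed by $R$, put $c_i=a_i$. Then $R=(-1)^{N_s}$, where $N_s$ counts the atoms in the $s$ modes.

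A bond inside the half and its mirror image contribute $-J(c_i^\dagger c_j+s_i^\dagger s_j+{\rm h.c.})$. Bonds touching fixed sites give hopping between $c$ modes with negative coefficients. A bond joining $i$ to $Ri$ gives a diagonal term. The interaction on the sites $i$ and $Ri$ equals

$$\frac U4\big(c_i^{\dagger2}c_i^2+s_i^{\dagger2}s_i^2+4c_i^\dagger c_is_i^\dagger s_i+c_i^{\dagger2}s_i^2+s_i^{\dagger2}c_i^2\big).$$

Multiply each Fock vector of these modes by $(-1)^{\lfloor N_s/2\rfloor}$. In this basis all off-diagonal elements of $H$ are non-positive. Hopping connects all modes of the same kind, and pair conversion changes $N_s$ by two. Both parity blocks are therefore irreducible. By the Perron-Frobenius theorem, their lowest states $\psi$ and $\phi$ are unique and, after a choice of sign, have strictly positive coefficients.

**The momentum of $\phi$.** Let $T$ be the unit translation along the first axis. The operator $T+T^{-1}$ commutes with $H$ and $R$, so $\phi$ is one of its eigenvectors. The state

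$$\Big(\sum_i\sin\frac{2\pi(i_1-c/2)}L\,a_i^\dagger\Big)\Big(\sum_ia_i^\dagger\Big)^{N-1}|0\rangle$$

is odd and has non-negative coefficients, so it overlaps with $\phi$. It is also an eigenvector of $T+T^{-1}$. Consequently

$$(T+T^{-1})\phi=2\cos(2\pi/L)\,\phi . \tag{6}$$

The joint eigenspace of $H$ and $T+T^{-1}$ containing $\phi$ is preserved by the reflection $R_1$ with $c=1$. If $R_1$ acted there as the identity, then $T=R_1TR_1=T^{-1}$ on this space, which contradicts (6) for $L\ge3$. The space thus contains an $R_1$-odd vector, and it suffices to treat $c=1$.

**The continuity equation.** Let $\omega>0$ be the excitation energy of $\phi$. Define

$$\nu_r=\sum_{i_1=r}\langle\phi|n_i|\psi\rangle,\qquad I_r=\sum_{i_1=r}\langle\phi|a_{i+e_1}^\dagger a_i-a_i^\dagger a_{i+e_1}|\psi\rangle .$$

Evaluating $[H,n_i]$ gives $\omega\nu_r=-J(I_r-I_{r-1})$. Equation (6) and $T\psi=\psi$ give $I_1+I_{-1}=2\cos(2\pi/L)I_0$. Hence

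$$\omega(\nu_1-\nu_0)=\gamma_1I_0 .$$

The sign rule implies

$$\alpha:=\sum_{i_1=1}\langle\phi|s_i^\dagger c_i|\psi\rangle>0,\qquad\beta:=-\sum_{i_1=1}\langle\phi|c_i^\dagger s_i|\psi\rangle\ge0 .$$

Indeed, raising an even $N_s$ by one preserves $\lfloor N_s/2\rfloor$, whereas lowering it by one decreases $\lfloor N_s/2\rfloor$ by one.

Direct substitution gives $\nu_1-\nu_0=\alpha-\beta$ and $I_0=\alpha+\beta$. It follows that $\alpha>\beta$ and

$$\omega=\gamma_1\,\frac{\alpha+\beta}{\alpha-\beta}\ge\gamma_1 .\qquad∎$$

## Appendix B. Proof of Theorem 2

This appendix first introduces a class of states and proves three lemmas about it. All functions here are real and permutation-symmetric. The operator of jumps between arbitrary sites is $F:=\sum_{i,j}a_i^\dagger a_j$, and $0\le F\le NM$.

Let $x\in\Lambda^{2N}$, and let $S$ be an $N$-element subset of the labels $\{1,\dots,2N\}$, with complement $\bar S$. Write $g_S$ for the value of $g$ at the positions $(x_k)_{k\in S}$. For a perfect matching $\mu$ of the labels, write $\mu\sim S$ if every pair of $\mu$ has exactly one element in $S$.

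Let $\mathcal K$ be the cone of functions of the form

$$(x,S)\mapsto\sum_{\mu\sim S}w(x,\mu),\qquad w\ge0 .$$

It is finitely generated and hence closed. A function $g\ge0$ is called *paired* if $g_Sg_{\bar S}$ belongs to $\mathcal K$.

**Lemma 1.** *Fock states are paired. For $t\ge0$, the operators $e^{-tH}$ and $e^{tF}$ preserve this property. In particular, $\psi$ is paired.*

*Proof.* Consider a Fock state with occupations $n_i$. Let $w$ be a positive constant when $x$ has occupations $2n_i$ and $\mu$ joins only labels on the same site, and zero otherwise. The number of such matchings with $\mu\sim S$ is $\prod n_i!$ if $S$ has occupations $n_i$, and zero otherwise. This gives the required representation.

The operators $e^{tK}$ and $e^{tF}$ have the form $O^{\otimes N}$, where $O$ has non-negative entries. They replace $w$ by $O^{\otimes2N}w\ge0$.

The operator $e^{-tD}$ multiplies $g_Sg_{\bar S}$ by $e^{-tD(x)}e^{tD_\times(x,S)}$. Here $D(x)$ counts all pairs with $x_k=x_l$ among the $2N$ labels, and $D_\times$ counts those split by $S$. It suffices to show by induction that $G_n:=D_\times^ng_Sg_{\bar S}\in\mathcal K$.

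If $x_k=x_l$, then $G_n(x,S)=G_n(x,S^{kl})$, where $S^{kl}$ is $S$ with $k$ and $l$ transposed. Moreover,

$$\mathbf 1[S\text{ splits }\{k,l\}]\,\big(\mathbf 1[\mu\sim S]+\mathbf 1[\mu\sim S^{kl}]\big)=\begin{cases}2\cdot\mathbf 1[\mu\sim S],&\{k,l\}\in\mu,\\ \mathbf 1[\mu^*\sim S],&\text{otherwise,}\end{cases}$$

where $\mu^*$ replaces the pairs $\{k,k'\},\{l,l'\}$ of $\mu$ by $\{k,l\},\{k',l'\}$. Multiply this identity by half the weights of $G_n$, and sum over $\mu$ and over the pairs with $x_k=x_l$. The result is $G_{n+1}\in\mathcal K$.

The Trotter formula now gives the claim for $e^{-tH}$. Finally, $\psi$ is the normalised limit of $e^{-tH}$ applied to a Fock state. ∎

**Lemma 2.**

*(a) If $g,h$ are paired and $\rho_{ij}:=\langle g|a_i^\dagger a_j|h\rangle$, then*

$$\sum_{i,j}\rho_{ij}\rho_{ji}\le2N^2\langle g|h\rangle^2 .$$

*(b) The variance of any $f$ in the distribution $\psi^2$ obeys*

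$${\rm Var}f\le\frac NM\sum_{n,m}\psi_nF_{nm}\psi_m(f_n-f_m)^2,$$

*where $n,m$ label Fock states, $\psi_n=\langle n|\psi\rangle$, and $f_n$ is the value of $f$ at occupations $n$.*

*Proof.* Let $\sum'_x$ denote $\binom{2N}N^{-1}\sum_{x\in\Lambda^{2N}}$. Call an ordered pair $(X,Y)$ of $N$-element sets *adjacent* if $|X\setminus Y|=1$. There are $N^2\binom{2N}N$ such pairs. Since $\rho_{ij}=N\sum_zg(i,z)h(j,z)$, relabelling the variables gives

$${\sum_x}'\sum_Sg_Sg_{\bar S}h_Sh_{\bar S}=\langle g|h\rangle^2,\qquad{\sum_x}'\sum_{(X,Y)}g_Xg_{\bar X}h_Yh_{\bar Y}=\sum_{i,j}\rho_{ij}\rho_{ji}. \tag{7}$$

Expand the $g$ factors in matchings $\mu$ and the $h$ factors in matchings $\mu'$. Fix $x,\mu,\mu'$. The union of the two matchings consists of $c$ alternating cycles, where a common pair counts as a cycle of length two. Exactly $2^c$ sets $S$ are compatible with both matchings, since $S$ takes every second label of each cycle.

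(a) Count the adjacent pairs with $\mu\sim X$ and $\mu'\sim Y$. There are at most $4N^2$ choices of $X\setminus Y$ and $Y\setminus X$. Once these are fixed, the membership of one label determines the memberships along its whole cycle. On the cycle containing $Y\setminus X$, the membership is already known. The count is thus at most $4N^22^{c-1}$, and (7) gives the claim.

(b) Take $g=h=\psi$. The compatible sets form a hypercube, in which $\bar S$ is opposite to $S$. Fourier expansion on the hypercube gives

$$\sum_S(f_S-f_{\bar S})^2\le\sum_S\sum_{\text{cycles }\mathcal O}(f_S-f_{S\triangle\mathcal O})^2 . \tag{8}$$

Indeed, a character of degree $r$ has weight $4\cdot\mathbf 1[r\text{ odd}]$ on the left and $4r$ on the right.

Choose a starting label $k_1\in S\cap\mathcal O$. List the cycle as $k_1,l_1,\dots,k_\ell,l_\ell$, with $\{k_r,l_r\}\in\mu$. Put

$$X_r=S\triangle\{k_1,l_1,\dots,k_r,l_r\},\qquad Y_r=S\triangle\{l_1,k_2,\dots,l_r,k_{r+1}\}.$$

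The path

$$S=Y_0,\;X_1,\;Y_1,\;\dots,\;Y_{\ell-1},\;X_\ell=S\triangle\mathcal O$$

has $2\ell-1$ steps. Each step joins the members of an adjacent pair with $\mu\sim X$, $\mu'\sim Y$ and $Y\setminus X=\{k_1\}$. Such a pair determines $k_1$, and hence $\mathcal O$ and $S$. The label in $X\setminus Y$ determines the step. No pair is therefore used twice.

Apply the Cauchy-Schwarz inequality along each path and average over the $\ell$ starting labels. This bounds (8) by $2\sum(f_X-f_Y)^2$, with the sum over compatible adjacent pairs. Restoring the weights,

$$2\,{\rm Var}f={\sum_x}'\sum_S(\psi_S\psi_{\bar S})^2(f_S-f_{\bar S})^2\le2{\sum_x}'\sum_{(X,Y)}\psi_X\psi_{\bar X}\psi_Y\psi_{\bar Y}(f_X-f_Y)^2 .$$

As in (7), the right-hand side equals

$$2\sum_{i,j}\langle\psi|a_j^\dagger a_i|\psi\rangle\,N\sum_z\psi(i,z)\psi(j,z)\big(f(i,z)-f(j,z)\big)^2 .$$

The Cauchy-Schwarz inequality and translation invariance give $\langle\psi|a_j^\dagger a_i|\psi\rangle\le N/M$. The remaining sum is $2\langle f^2\psi|F|\psi\rangle-2\langle f\psi|F|f\psi\rangle$, which is the sum in the statement. ∎

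Let $Q$ project onto the orthogonal complement of the lattice-symmetric states.

**Lemma 3.** *For paired $g$ and $h$,*

$$\langle g|F|h\rangle\le\sqrt2\,NM\langle g|h\rangle+\tfrac12NM^2\big(\|Qg\|\|h\|+\|g\|\|Qh\|\big).$$

*Proof.* Since $\rho_{ij}\ge0$,

$$\langle g|F|h\rangle=\sum_{i,j}\rho_{ij}\le\sum_{i,j}\sqrt{\rho_{ij}\rho_{ji}}+\tfrac12\sum_{i,j}|\rho_{ij}-\rho_{ji}| .$$

The first sum on the right is bounded by Lemma 2(a) and the Cauchy-Schwarz inequality.

The operator $a_i^\dagger a_j-a_j^\dagger a_i$ has norm at most $N$. It changes sign under the inversion $r\mapsto i+j-r$, which is a product of reflections. Its matrix elements between lattice-symmetric states therefore vanish, which bounds the second sum. ∎

*Proof of Theorem 2.* Put

$$Z=(5M)^N,\qquad\eta=Z^{-5},\qquad t=\frac{5\ln Z}{\gamma_1},\qquad P=e^{-t(H-E_0)} .$$

Theorem 1 gives $\|QP\|\le\eta$. Note also that $N^2M\le Z/5$ and $M^N\le Z/5$.

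The claim is that $\gamma t\ge1/(16N^2)$. Suppose the opposite, and let $\phi$ be a real normalised eigenvector of energy $E_0+\gamma$.

*Step 1: the ratio $\phi/\psi$ is essentially bounded.* Let $g=P|n\rangle$ and $y(\sigma)=\langle g|e^{\sigma F}|\psi\rangle$, so that $y(0)=\psi_n$. The state $e^{\sigma F}\psi$ is paired and lattice-symmetric. By Lemma 3,

$$y'\le\sqrt2NMy+\tfrac12NM^2\eta\,e^{\sigma NM}.$$

Integrating gives

$$e^{-\sqrt2N}y(1/M)\le\psi_n+\tfrac12NM\eta .$$

In the position basis, every entry of $e^{F/M}$ is at least $M^{-N}$. Since $g,\psi\ge0$,

$$y(1/M)\ge M^{-N}\|g\|\ge M^{-N}e^{-\gamma t}|\phi_n| .$$

As $\sqrt2+\frac1{16}<\ln5$, these two inequalities imply $|\phi_n|\le Z(\psi_n+\frac12NM\eta)$.

Let $f_n$ be $\phi_n/\psi_n$ truncated to $[-Z,Z]$. There are at most $M^N$ Fock states, so

$$\|f\psi-\phi\|\le\tfrac12NM\,M^{N/2}Z\eta\le\frac1{100N}. \tag{9}$$

*Step 2: comparison.* Let $\tilde f=P(f\psi)/\psi$. The matrix $P_{nm}\psi_m/\psi_n$ is stochastic. Lemma 2(b) and Jensen's inequality therefore give

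$${\rm Var}\tilde f\le\frac NM\sum_{n,m}\psi_n(PFP)_{nm}\psi_m(f_n-f_m)^2 .$$

By Lemmas 1 and 3, $(PFP)_{nm}\le\sqrt2NM(P^2)_{nm}+NM^2\eta$. Hence

$${\rm Var}\tilde f\le2\sqrt2N^2\langle f\psi|1-P^2|f\psi\rangle+4N^2M\,M^NZ^2\eta .$$

Using (9) and the assumed bound on $\gamma t$,

$${\rm Var}\tilde f\le2\sqrt2N^2\Big(\sqrt{2\gamma t}+\frac1{100N}\Big)^2+\frac4{25Z}<0.4 .$$

On the other hand, $\phi\perp\psi$ and (9) give

$${\rm Var}\tilde f\ge\langle\phi|P|f\psi\rangle^2\ge e^{-1/8}(0.99)^2>0.8 .$$

This is a contradiction. ∎

## Appendix C. Proof of Theorem 3

Throughout this appendix $N=M$. The lemma below bounds the energy needed to keep two groups of atoms apart.

**Lemma 4.** *Let $S$ be a non-empty proper subset of $\{1,\dots,N\}$. Let $g$ be a real function on $\Lambda^N$ that vanishes whenever $x_k=x_l$ for some $k\in S$, $l\notin S$. Then*

$$\mathcal E(g)\ge\frac{\gamma}{4u^2N^9}\,\|g\|_\psi^2 .$$

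*Proof.* Normalise $\Phi=g\psi$ and put $\lambda=\mathcal E(g)$. Let $p(r)$ be the mean number, in the state $\Phi$, of pairs $k\in S$, $l\notin S$ with $x_k-x_l=r$. Then $p(0)=0$ and $\sum_rp(r)\ge N-1$.

Let $e$ be one of the $2d$ unit vectors. If such a pair has $x_k-x_l=e$, one hop of atom $k$ leads to a zero of $g$. Each hop is counted for at most $N$ pairs. Equations (2) and (3) thus give $\lambda\ge Jp(e)/(N^3u)$.

Let $\Phi_e$ be $\Phi$ with all atoms outside $S$ translated by $e$. This preserves the hopping energy and the interactions inside each group. The excitation energy of $\Phi_e$ is therefore

$$\lambda+Up(e)\le\lambda':=N^3u^2\lambda .$$

Consider any real normalised state $f\psi$ with $\mathcal E(f)\le\lambda'$. Replace $f$ by its root mean square over permutations of the atoms. By (2) and the reverse triangle inequality, this does not increase $\mathcal E$. It also preserves the mean of every permutation-symmetric function $O(x)$.

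The new state is bosonic, so its squared overlap with $\psi$ is at least $1-\lambda'/\gamma$. The trace-distance formula for pure states gives

$$|\langle O\rangle_{f\psi}-\langle O\rangle_\psi|\le(\max O-\min O)\sqrt{\lambda'/\gamma}. \tag{10}$$

This applies to $\Phi$ and to every $\Phi_e$.

Let $v$ solve

$$\sum_e[v(r+e)-v(r)]=\frac1M-\mathbf 1[r=0]$$

on $\Lambda$. The solution is unique up to a constant, and hence even. If $r\sim r'$ and $v(r)>v(r')$, summing the equation over the set $\{v\ge v(r)\}$ gives $v(r)-v(r')\le1$. Thus $\max v-\min v\le dL/2$.

Choose $O=\sum_{k<l}v(x_k-x_l)$, whose range has length at most $N^2dL/4$. Then

$$\sum_e\big(\langle O\rangle_{\Phi_e}-\langle O\rangle_\Phi\big)=\sum_rp(r)\Big(\frac1M-\mathbf 1[r=0]\Big)\ge\frac{N-1}N\ge\frac23 .$$

By (10), the left-hand side is at most $d^2LN^2\sqrt{\lambda'/\gamma}$. Since $d^2L\le\frac43N$ for $L\ge3$, one obtains $\lambda'\ge\gamma/(4N^6)$. ∎

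*Proof of Theorem 3.* The form of the ground states follows from the uniqueness of $\psi$ and from Bose symmetry.

Let $f\psi$ be a bosonic eigenstate of excitation energy $\omega>0$, with $f(x)\in(\mathbb C^2)^{\otimes N}$. Let $\Pi_{kl}$ exchange the spins $k$ and $l$. Define

$$m_1=0,\qquad m_l(x)=|(1-\Pi_{1l})f(x)|\quad(l>1).$$

If all $m_l$ vanish, then $f$ is symmetric in the spins and hence in the positions. In that case $\omega\ge\gamma$.

Otherwise two facts are used.

- The operator $\Pi_{1l}$ commutes with $H$. By (2) and the reverse triangle inequality, $\mathcal E(m_l)\le\omega\|m_l\|_\psi^2$.
- If $x_k=x_l$, then $\Pi_{kl}f(x)=f(x)$, and hence $m_k(x)=m_l(x)$. For $k,l\ne1$ this follows from $\Pi_{1k}=\Pi_{kl}\Pi_{1l}\Pi_{kl}$.

For each non-empty proper subset $S$, put

$$g_S=\Big(\min_{l\notin S}m_l-\max_{k\in S}m_k\Big)_+ .$$

By the second fact, each $g_S$ satisfies the assumption of Lemma 4.

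At a given $x$, the non-zero values $g_S$ are the non-zero spacings between consecutive ordered values of the $m_l$. There are fewer than $N$ of them, and their sum is $\max_lm_l$. Therefore

$$\sum_lm_l^2\le N\,(\max_l m_l)^2\le N^2\sum_Sg_S^2 .$$

The map $(m_l)\mapsto(g_S)$ is continuous. For each fixed ordering it is linear, with Euclidean norm at most 2. Its Lipschitz constant is thus at most 2. Combining these estimates,

$$\frac\gamma{4u^2N^9}\sum_S\|g_S\|_\psi^2\le\sum_S\mathcal E(g_S)\le4\sum_l\mathcal E(m_l)\le4N^2\omega\sum_S\|g_S\|_\psi^2 .$$

The sum over $S$ is non-zero, so $\omega\ge\gamma/(16u^2N^{11})$. ∎

## Appendix D. Proof of Theorem 4

**The size of $b:=\tau\delta$.** Moving the first atom by $e_1$ maps the configurations with $D=0$ injectively to configurations with $D\ge1$. By (3), the latter have probability at least $1/(1+N^4u^2)$ in the ground state. Hence $q\ge1/(N^6u^2)$. The condition $\theta(1)=\pi/2$ then gives

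$$b\le2\pi\Gamma^5N^6\le1/\Delta .$$

**Evolution in one sector.** The numbers $N_A$ and $N_B$ are conserved, so fix them. By Theorem 3, $H(s)$ has in this sector the unique ground state $\Omega=\psi_s\otimes\xi$, where the symmetric spin state $\xi$ does not depend on $s$. The gap is at least $\Delta$, given by (5). The component of $\Psi(0)$ in the sector is proportional to $\Omega(0)$.

Normalise this component and remove the phase factor $\exp(-i\tau\int_0^sE_0+i\theta N_AN_B)$. The result $\tilde\Psi$ obeys

$$i\tilde\Psi'=\big[\tau(H-E_0)+Y\big]\tilde\Psi,\qquad Y:=-bU(W-qN_AN_B).$$

Every pair of atoms shares a site with probability $q$, independently of the spins. Thus $\langle\Omega|Y|\Omega\rangle=0$. Also $\langle\Omega|\Omega'\rangle=0$, since $\Omega$ is real and normalised.

Let $\mathcal R$ be the inverse of $H-E_0$ on $\Omega^\perp$, extended by $\mathcal R\Omega=0$. Put

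$$\chi=\mathcal R(i\Omega'-Y\Omega),\qquad\Theta=\Omega+\chi/\tau .$$

Then

$$i\Theta'-\big[\tau(H-E_0)+Y\big]\Theta=(i\chi'-Y\chi)/\tau .$$

Duhamel's formula and unitarity give

$$\|\tilde\Psi(s)-\Omega(s)\|\le\frac1\tau\Big(2\max\|\chi\|+\max\|\chi'\|+\max\|Y\chi\|\Big), \tag{11}$$

with the maxima taken over the ramp.

**Estimates.** Below, $C$ denotes universal constants. Put $k=2\Gamma N^2/\Delta\ge1$, so that $\|H'\|,\|H''\|\le k\Delta$. With $\Pi=|\Omega\rangle\langle\Omega|$, one has

$$\Omega'=-\mathcal RH'\Omega,\qquad\mathcal R'=-\mathcal R(H'-E_0')\mathcal R-\Pi'\mathcal R-\mathcal R\Pi' .$$

These identities and $\|\mathcal R\|\le1/\Delta$ imply

$$\|\Omega'\|\le k,\qquad\|\mathcal R'\|\le Ck/\Delta,\qquad\|\Omega''\|\le Ck^2,\qquad|q'|\le2k .$$

Since $b\le1/\Delta$, also $\|Y\|\le k$ and $\|Y'\|\le Ck^2$. Therefore $\|\chi\|\le2k/\Delta$ and $\|\chi'\|\le Ck^2/\Delta$.

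The right-hand side of (11) is thus at most $Ck^2/(\tau\Delta)$, which has the form $\tau_0/\tau$. The bound is the same in all sectors, the sectors are orthogonal, and the phase $\tau\int E_0$ is common to them. ∎

## Bibliography

[1] M. Kościelski, *Dynamical Bose-Hubbard model for entanglement generation and storing*, arXiv:2303.06913.

[2] D. Kajtoch, E. Witkowska, A. Sinatra, *Spin-squeezed atomic crystal*, EPL **123**, 20012 (2018).

[3] D. Kajtoch, E. Witkowska, A. Sinatra, Phys. Rev. A **98**, 023621 (2018); arXiv:1804.06147.

[4] M. Płodzień, M. Kościelski, E. Witkowska, A. Sinatra, Phys. Rev. A **102**, 013328 (2020); arXiv:2005.02676.

[5] M. Płodzień, M. Lewenstein, E. Witkowska, J. Chwedeńczuk, Phys. Rev. Lett. **129**, 250402 (2022); arXiv:2206.10542.

[6] M. Kitagawa, M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[7] M. Płodzień, T. Wasak, E. Witkowska, M. Lewenstein, J. Chwedeńczuk, arXiv:2306.06173; X. Zhang, Y. Chen, Y.-C. Liu, arXiv:2602.21839; L. Shou, T. C. Mooney, T. Upadhyaya, A. V. Gorshkov, arXiv:2608.26241.

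[8] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011).

[9] C. Rayudu, J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu, B. Wong, arXiv:2607.14401; D. Wei, arXiv:2609.26802.

[10] S. Becker, C. Rouzé, R. Salzmann, arXiv:2604.06077.

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); A. Messager, S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).

[12] W. Marshall, Proc. R. Soc. A **232**, 48 (1955); E. Lieb, D. Mattis, J. Math. Phys. **3**, 749 (1962).

[13] R. P. Feynman, Phys. Rev. **94**, 262 (1954).

[14] M. Aizenman, B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).

[15] C. Kenyon, D. Randall, A. Sinclair, J. Stat. Phys. **83**, 637 (1996).

[16] M. Jerrum, A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).

[17] E. Eisenberg, E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002).

[18] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); S. Jansen, M.-B. Ruskai, R. Seiler, J. Math. Phys. **48**, 102111 (2007).

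[19] U. Haeberlen, J. S. Waugh, Phys. Rev. **175**, 453 (1968).
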